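\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Constant $k$-mean curvature and the Liouville property]{Spacelike hypersurfaces of constant higher order mean curvature and the Liouville property of the fiber}
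\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete spacelike hypersurfaces with constant $k$-mean curvature in a slab of a proper generalized Robertson-Walker spacetime $-I\times_\rho\p^n$ with $\log\rho$ concave. When the sectional curvature of $\p^n$ is bounded from below, we prove that they are slices if $\log\rho$ is strictly concave or if the universal covering of $\p^n$ has no nonconstant bounded harmonic function. Nothing else is assumed on the hypersurface. For complete fibers of bounded curvature this alternative is also necessary. We then show that, in the strictly concave case and for $H_k>0$ and bounded hyperbolic angle, a lower bound on the Ricci curvature of the fiber suffices when $k=2$, and does not suffice when $k\geq3$ and $n\geq5$.
\end{abstract}
\maketitle

\section{Introduction}

A generalized Robertson-Walker spacetime $-I\times_\rho\p^n$ is foliated by the slices $\{t\}\times\p^n$, on which all the higher order mean curvatures $H_k$ are constant. The uniqueness problem asks when a spacelike hypersurface with constant $H_k$ has to be one of them. For compact hypersurfaces it was studied by Montiel \cite{Mo} when $k=1$, in particular under the condition $(\log\rho)''\leq0$, and by Al\'ias and Colares \cite{AC} when $k\geq2$.

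Al\'ias, Impera and Rigoli \cite{AIR} dealt with complete hypersurfaces contained in a slab (see also \cite[Chapter 9]{AMR}). Their main result, \cite[Theorem 13]{AIR}, gives uniqueness for $k\geq2$ when $(\log\rho)''\leq0$, the sectional curvature of $\p^n$ is bounded from below, and three more conditions hold:
\begin{itemize}
\item[(a)] $\sup_\Sigma|H_1|<+\infty$;
\item[(b)] $k=2$ and $H_2>0$, or $\Sigma$ has an elliptic point;
\item[(c)] the zeros of $(\log\rho)''$ are isolated.
\end{itemize}
Condition (c) excludes the steady state space $-\R\times_{e^t}\R^n$. There Albujer and Al\'ias \cite{AA} proved uniqueness for $k=1$ and $n=2$. Aledo, Rubio and Salamanca \cite{ARuS} removed (c) for $k=1$, assuming that the universal covering of the fiber is parabolic and that the hyperbolic angle is bounded. Other results for $k=1$ can be found in \cite{PR}.

Here we show that (a) and (b) are superfluous, and we find the condition which replaces (c). In \cite{AIR} the maximum principle is applied on the hypersurface, to operators whose ellipticity comes from (b) and whose size is controlled by (a). We work instead on the fiber, and compare the curvature equation with the Laplace equation.

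Section \ref{prel} contains the notation and some standard facts. In Section \ref{strict} a short argument disposes of (a) and (b) when $\log\rho$ is strictly concave. Section \ref{liouville} treats the general case. Recall that the spacetime is \emph{proper} if $\rho$ is constant on no interval, and that a manifold has the \emph{Liouville property} if its bounded harmonic functions are constant. Our main result is the following (Theorem \ref{main}):
\begin{quote}
\itshape
Let $-I\times_\rho\p^n$ be proper, with $(\log\rho)''\leq0$ and with $\p^n$ complete and of sectional curvature bounded from below, and let $1\leq k\leq n$. If $\log\rho$ is strictly concave, or if the universal covering of $\p^n$ has the Liouville property, then every complete spacelike hypersurface with constant $H_k$ contained in a slab is a slice. If the sectional curvature of $\p^n$ is bounded, the converse is also true.
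\end{quote}
This settles the case of the steady state space for all $n$ and $k$. In Section \ref{ricci} we ask whether a bound on the Ricci curvature of the fiber would be enough. The answer depends on $k$ (Theorems \ref{ric2} and \ref{ric3}):
\begin{quote}
\itshape
Let $\log\rho$ be strictly concave and let the Ricci curvature of $\p^n$ be bounded from below. A complete spacelike hypersurface in a slab, with bounded hyperbolic angle and with $H_2$ a positive constant, is a slice. The same statement for $H_k$ is false whenever $n\geq5$ and $3\leq k\leq n$, even in the presence of elliptic points.
\end{quote}
We close, in Section \ref{further}, by removing the slab hypothesis in spacetimes with a big bang and a big crunch.

Some cases remain undecided. We do not prove the converse in Theorem \ref{main} without an upper curvature bound. Under a Ricci bound we do not settle the case $k=2$ with unbounded angle, nor the cases $3\leq k\leq n\leq4$.

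\section{Preliminaries}\label{prel}

All manifolds are smooth and connected, and $n\geq2$. Let $I$ be an open interval, $\rho$ a smooth positive function on $I$, and $(\p^n,g_\p)$ a Riemannian manifold. The spacetime $-I\times_\rho\p^n$ is $I\times\p^n$ with the metric $-dt^2+\rho^2g_\p$. A slab is a set $[t_1,t_2]\times\p^n$ with $[t_1,t_2]\subset I$. We write $\Hc=(\log\rho)'$, so that $\log\rho$ is strictly concave exactly when $\Hc$ is strictly decreasing.

Let $f:\Sigma^n\to-I\times_\rho\p^n$ be a spacelike immersion, with height function $h=t\circ f$ and future-pointing unit normal $N$. Put $h_*=\inf h$ and $h^*=\sup h$. The function $W=-\pair{N,\partial_t}\geq1$ is the hyperbolic cosine of the hyperbolic angle. Let $BX=\overline\nabla_XN$, which is the opposite of the shape operator of \cite{AIR}, and let $\lambda_1\leq\dots\leq\lambda_n$ be its eigenvalues. Then
\[
\binom nkH_k=S_k(\lambda_1,\dots,\lambda_n),
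\]
where $S_k$ is the $k$-th elementary symmetric function. A point is elliptic if $B$ is definite there. Reversing the time orientation changes the signs of $\Hc$ and $B$ and preserves the concavity of $\log\rho$.

Besides the induced metric $\pair{\,,}$, with connection $\nabla$, we use on $\Sigma$ the pull-back $g$ of $g_\p$. \emph{The symbols $D$, $D^2$ and $\Delta$ always refer to $g$.} Fix $t_0\in I$ and set
\[
u=\int_{t_0}^h\frac{dt}{\rho(t)},\qquad\text{so that}\qquad\pair{\,,}=\rho(h)^2(g-du^2).
\]
Thus $g$ is a Riemannian metric and $|Du|<1$. If $\Sigma$ is complete and $\rho(h)$ is bounded, then $g$ is complete, because $\pair{\,,}\leq Cg$. In that case $(\Sigma,g)$ is a Riemannian covering of $\p^n$, as observed in \cite{ARS}, and $f(\Sigma)$ is a slice if and only if $u$ is constant.

\begin{lemma}\label{shape}
We have $W=(1-|Du|^2)^{-1/2}$, and the $\lambda_i$ are the eigenvalues of
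\begin{equation}\label{B}
W\Big(\Hc(h)\,\Id+\frac1{\rho(h)}\,Q\,D^2u\,Q\Big),\qquad Q=(\Id-Du\otimes Du)^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
With $d\tau=dt/\rho$ the ambient metric is $\rho^2(-d\tau^2+g_\p)$. For the product metric, the graph $\tau=u$ has unit normal $N_0=W(\partial_\tau+Du)$ and Weingarten operator $B_0=WQ^2D^2u$. The conformal change gives $B=\rho^{-1}(B_0+N_0(\log\rho)\Id)$, where $N_0(\log\rho)=W\rho'$. Now conjugate by $Q$.
\end{proof}

The next lemma follows from the inequalities of G\aa rding \cite{Ga}. Indeed, by connectedness, $(\lambda_1,\dots,\lambda_n)$ stays in the component of $\{S_k>0\}$ which contains the positive cone.

\begin{lemma}\label{garding}
If $H_k>0$ on $\Sigma$ and $B$ is positive definite at some point, then $H_1\geq H_k^{1/k}$ on $\Sigma$.
\end{lemma}

We also need the maximum principle for the Hessian.

\begin{lemma}[Omori \cite{Om}]\label{omori}
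Let $w$ be a smooth function, bounded from below, on a complete manifold with sectional curvature bounded from below. Then there are points $q_j$ with $w(q_j)\to\inf w$, $|Dw|(q_j)<1/j$ and $D^2w(q_j)>-1/j$.
\end{lemma}

\section{Uniqueness in the strictly concave case}\label{strict}

\begin{prop}\label{const}
Assume that $(\log\rho)''\leq0$ and that the sectional curvature of $\p^n$ is bounded from below. Let $\Sigma$ be a complete spacelike hypersurface in a slab, with $H_k$ constant for some $1\leq k\leq n$. Then $\Hc$ is equal to a constant $b$ on $[h_*,h^*]$. If $b\neq0$, then $H_k=b^k$ and $H_1/b\geq1$ on $\Sigma$.
\end{prop}
\begin{proof}
Apply Lemma \ref{omori} to $u$ and to $-u$ on $(\Sigma,g)$. By \eqref{B} we get points $q_j$ and $p_j$ with
\begin{equation}\label{seq}
\liminf_j\lambda_1(q_j)\geq\Hc(h_*),\qquad\limsup_j\lambda_n(p_j)\leq\Hc(h^*).
\end{equation}
Suppose that $\Hc(h_*)>0$. Then $B$ is positive definite at $q_j$ for large $j$, and $H_k\geq\Hc(h_*)^k$. Lemma \ref{garding} gives $H_1\geq H_k^{1/k}$ everywhere. Evaluating at $p_j$ we find
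\[
\Hc(h_*)\leq H_k^{1/k}\leq\Hc(h^*).
\]
As $\Hc$ is nonincreasing, all the assertions follow. The case $\Hc(h^*)<0$ reduces to this one by reversing time. In the remaining case $\Hc(h_*)\leq0\leq\Hc(h^*)$, and so $\Hc=0$ on $[h_*,h^*]$.
\end{proof}

If $\Hc$ is strictly decreasing, this forces $h_*=h^*$. We have therefore removed conditions (a) and (b) of the Introduction.

\begin{theorem}\label{thmstrict}
Assume that $\log\rho$ is strictly concave and that the sectional curvature of $\p^n$ is bounded from below. Then every complete spacelike hypersurface in a slab with $H_k$ constant, $1\leq k\leq n$, is a slice.
\end{theorem}

\begin{remark}\label{remomori}
The curvature of $\p^n$ entered only through the conclusion of Lemma \ref{omori} on $(\Sigma,g)$. Hence a lower bound $-C(1+\dist(o,\cdot)^2)$, with $o\in\p^n$ fixed, is enough. Such a bound passes to coverings and implies that conclusion (see \cite{PRS,AMR}).
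\end{remark}

\section{Uniqueness and the Liouville property}\label{liouville}

We now study the case left by Proposition \ref{const}. Suppose that $h$ takes values in a compact interval on which $\Hc=b\neq0$, and regard $\rho(h)$ as a function of $u$. Since $W-1$ and $Q-\Id$ are $O(|Du|^2)$, expanding \eqref{B} gives
\[
H_k=b^k+\frac{kb^{k-1}}{n\rho(h)}\big(\Delta u-\Rc[u]\big),\qquad\Rc[u]=\Rc(u,Du,D^2u).
\]
Here $\Rc(z,p,M)$ is smooth for $|p|<1$, is $O(n)$-invariant, and vanishes together with its first derivatives at $p=0$, $M=0$. Thus $H_k=b^k$ is equivalent to
\begin{equation}\label{pde}
\Delta u=\Rc[u].
\end{equation}

\begin{theorem}\label{uniq}
Let $-I\times_\rho\p^n$ be proper, with $(\log\rho)''\leq0$ and with the sectional curvature of $\p^n$ bounded from below. Let $\Sigma$ be a complete spacelike hypersurface in a slab with $H_k$ constant, $1\leq k\leq n$. If $\Sigma$ is not a slice, then $\Hc$ is a nonzero constant on $[h_*,h^*]$, and the covering $(\Sigma,g)$ of $\p^n$ carries a nonconstant bounded harmonic function.
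\end{theorem}

The first assertion follows from Proposition \ref{const} and properness. Reversing time if necessary, we assume $b>0$, so that $H_k=b^k$ and $H_1\geq b$. We have no bound on $D^2u$, and \eqref{pde} need not be uniformly elliptic. As in the work of Savin \cite{Sa}, we use the equation only at points where $u$ is touched by a very flat function.

\begin{lemma}\label{flat}
There are $\Lambda\geq1$ and $\eta_0>0$ such that both $w=u$ and $w=-u$ have the following property. If $0<\eta\leq\eta_0$, then at every point where $|Dw|\leq\eta$ and $D^2w\geq-\eta$ we have
\begin{equation}\label{twosided}
|D^2w|\leq\Lambda\eta,\qquad\Delta w\leq\Lambda\big(|Dw|^2+|D^2w|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
If $w=u$, then \eqref{B} gives $\lambda_1\geq b':=b-C\eta\geq b/2$ for small $\eta_0$. Since $S_k$ is increasing in each variable on the positive cone,
\[
b^k=H_k\geq(b')^k+\frac kn(b')^{k-1}(\lambda_n-b'),
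\]
whence $\lambda_n\leq b+C'\eta$. If $w=-u$, then $\lambda_n\leq b+C\eta$, and $H_1\geq b$ gives $\lambda_1\geq b-(n-1)C\eta$. In both cases $\lambda_i=b+O(\eta)$ for all $i$, so $D^2u=O(\eta)$ by \eqref{B}. The second inequality now follows from \eqref{pde} and Taylor's formula.
\end{proof}

The next lemma is the main step. It uses contact with squared distance functions, a device exploited on manifolds by Cabr\'e \cite{Cab}. The point here is that inf-convolution lowers the Laplacian enough to absorb the term $|D^2w|^2$.

\begin{lemma}\label{massive}
Let $(\Sigma,g)$ be complete, with sectional curvature at least $-\kappa$, $\kappa\geq0$. Let $w$ be a smooth function with $\inf w=0$ and $|Dw|\leq1$ which has the property in Lemma \ref{flat}. Then for every $\varepsilon>0$ there is a continuous subharmonic function $s\geq0$ with $\sup s=1$ which vanishes on $\{w\geq\varepsilon\}$.
\end{lemma}
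\begin{proof}
Put $\eta=\min\{\eta_0,1/(2\Lambda^2)\}$ and $T=2/\eta$. Choose $\delta>0$ such that
\[
2\kappa\delta\leq1/T,\qquad\sqrt{2\delta/T}\leq\eta,\qquad\delta+\sqrt{2T\delta}<\varepsilon.
\]
Consider the continuous function
\[
v(y)=\min_{x\in\Sigma}\Big(w(x)+\frac{\dist(x,y)^2}{2T}\Big).
\]
We have $0\leq v\leq w$, so $\inf v=0$. Fix $y$ with $v(y)<\delta$ and let $x$ realize the minimum. Then $w(x)<\delta$ and $\dist(x,y)\leq\sqrt{2T\delta}$, so that $w(y)<\varepsilon$.

Let $c:[0,T]\to\Sigma$ be a minimizing geodesic from $x$ to $y$. Among the curves ending at $y$ it minimizes
\[
\mathcal A(c)=w(c(0))+\frac12\int_0^T|\dot c|^2dt,
\]
and the minimum is $v(y)$. By the first variation formula, $p:=Dw(x)$ equals $\dot c(0)$. Let $e_1,\dots,e_n$ be a parallel orthonormal frame along $c$ which diagonalizes $D^2w(x)$, with eigenvalues $\mu_i$. Given affine functions $l_i$ on $[0,T]$, put $c_\xi(t)=\exp_{c(t)}\big(\sum_i\xi_il_i(t)e_i(t)\big)$ for $\xi\in\R^n$. The second variation formula gives
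\begin{equation}\label{second}
\frac{\partial^2\mathcal A(c_\xi)}{\partial\xi_i^2}\Big|_{\xi=0}\leq l_i(0)^2\mu_i+\frac{(l_i(T)-l_i(0))^2}{T}+\kappa T|p|^2\max l_i^2.
\end{equation}
Take first $l_i(0)=1$ and $l_i(T)=0$. Then the left side is nonnegative, and we obtain
\begin{equation}\label{contact}
|Dw(x)|=\frac{\dist(x,y)}T,\qquad D^2w(x)\geq-\frac{1+\kappa\dist(x,y)^2}T.
\end{equation}
By the choice of $\delta$, \eqref{twosided} holds at $x$. In particular $\Lambda(|\mu_i|+1/T)\leq1$.

Take next $l_i(0)=1-\Lambda\mu_i\in[0,2]$ and $l_i(T)=1$. Now $\xi$ is the vector of normal coordinates of $c_\xi(T)$ about $y$. Hence $\bar v(c_\xi(T))=\mathcal A(c_\xi)$ defines a smooth function near $y$, with $\bar v\geq v$, $\bar v(y)=v(y)$ and $D\bar v(y)=\dot c(T)$. Moreover
\[
(1-\Lambda\mu_i)^2\mu_i+\frac{\Lambda^2\mu_i^2}T=\mu_i-2\Lambda\mu_i^2+\Lambda^2\mu_i^2\Big(\mu_i+\frac1T\Big)\leq\mu_i-\Lambda\mu_i^2.
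\]
Summing \eqref{second} over $i$ and using \eqref{twosided}, we get
\[
\Delta\bar v(y)\leq\Delta w(x)-\Lambda|D^2w(x)|^2+4n\kappa T|p|^2\leq L|D\bar v(y)|^2,
\]
where $L=\Lambda+4n\kappa T$. That is, $\Delta e^{-L\bar v}\geq0$ at $y$. Define
\[
s=\frac{\max\{e^{-Lv}-e^{-L\delta},0\}}{1-e^{-L\delta}}.
\]
At every point, $s$ is touched from below by a smooth function with nonnegative Laplacian at that point (the zero function, where $s=0$). Hence $s$ is subharmonic by Calabi's maximum principle \cite{Cal}. It has the other required properties because $\inf v=0$ and $\{v<\delta\}\subset\{w<\varepsilon\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Apply Lemma \ref{massive} to $u-\inf u$ and to $\sup u-u$, with $2\varepsilon<\sup u-\inf u$. We obtain subharmonic functions $s_1,s_2\geq0$, with supremum $1$, such that $s_1s_2=0$. We finish as in Grigor'yan's criterion by massive sets \cite{Gr}. The function $1-s_2$ is superharmonic, and $s_1\leq1-s_2$. By Perron's method there is a harmonic function $\varphi$ with $s_1\leq\varphi\leq1-s_2$. Then $\sup\varphi=1$ and $\inf\varphi=0$.
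\end{proof}

In the opposite direction, bounded harmonic functions give rise to hypersurfaces.

\begin{theorem}\label{exist}
Let $\p^n$ be complete, with bounded sectional curvature, and let $\varphi$ be a nonconstant bounded harmonic function on it. Assume that $\Hc=b\neq0$ near $t_0$, and let $1\leq k\leq n$. Then for every small $\varepsilon>0$ there is a smooth complete spacelike graph over $\p^n$ with $H_k=b^k$ and $\sup|u-\varepsilon\varphi|=O(\varepsilon^2)$. In particular, it lies in a slab and is not a slice.
\end{theorem}
\begin{proof}
We solve \eqref{pde} by contraction, in a norm reminiscent of the one used by Koch and Tataru \cite{KT}. Fix $\alpha\in(0,1)$. Define the global H\"older norms $\norm{\cdot}_{0,\alpha}$ and $\norm{\cdot}_{2,\alpha}$ by means of parallel transport along geodesic segments. The pull-back of the metric by each exponential map has, around the origin, harmonic coordinates of a fixed size with uniform $C^{1,\alpha}$ bounds \cite{JK}. The interior Schauder estimates \cite{GT} therefore give
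\begin{equation}\label{schauder}
\norm w_{2,\alpha}\leq C\big(\sup|w|+\norm{\Delta w}_{0,\alpha}\big).
\end{equation}
Let $\Gc=\int_0^\infty e^{t\Delta}dt$ be the Green operator, and set
\[
\norm q_Y=\norm q_{0,\alpha}+\sup\Gc|q|,\qquad\norm w_X=\norm w_{2,\alpha}+\Big(\sup\Gc\big(|Dw|^2+|D^2w|^2\big)\Big)^{1/2}.
\]
The functions with $\norm q_Y<\infty$ form a Banach space $Y$. For $q\in Y$ the function $\Gc q$ is bounded, is locally $C^{2,\alpha}$, and satisfies $\Delta\Gc q=-q$. We claim that
\begin{equation}\label{linear}
\norm w_X\leq C\big(\sup|w|+\norm{\Delta w}_Y\big).
\end{equation}

To see this, assume that the sum in parentheses is $1$. Since $\p^n$ is stochastically complete, $e^{T\Delta}w^2-w^2=\int_0^Te^{t\Delta}\Delta(w^2)\,dt$. From $\Delta(w^2)=2|Dw|^2+2w\Delta w$ we deduce that $\Gc|Dw|^2\leq2$. Also $\Gc(\Delta w)^2\leq1$. Next, Bochner's formula integrated against a cut-off function yields, for concentric balls of radii $1$ and $2$,
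\[
\int_{\Bc_1}|D^2w|^2\leq C\int_{\Bc_2}\big(|Dw|^2+(\Delta w)^2\big).
\]
By the Harnack inequality of Li and Yau \cite{LY}, the heat kernel satisfies $p_t(x,y)\leq Cp_{t+1}(x,z)$ for $t\geq1$ and $\dist(y,z)\leq3$. Cover $\p^n$ by unit balls whose doubles have bounded overlap. Summing over them we get
\[
e^{t\Delta}|D^2w|^2\leq Ce^{(t+1)\Delta}\big(|Dw|^2+(\Delta w)^2\big),\qquad t\geq1.
\]
Integrating in $t$, and using \eqref{schauder} for $t\leq1$, we obtain \eqref{linear}.

By Taylor's formula, $\Rc$ is a quadratic form in $(p,M)$ whose coefficients are smooth functions of $(z,p,M)$. The product rule for H\"older norms and the Cauchy-Schwarz inequality for $\Gc$ then give, when $\norm{w_1}_X$ and $\norm{w_2}_X$ are small,
\[
\norm{\Rc[w_1]-\Rc[w_2]}_Y\leq C\big(\norm{w_1}_X+\norm{w_2}_X\big)\norm{w_1-w_2}_X.
\]
Together with \eqref{linear}, this shows that the map $q\mapsto\Rc[\varepsilon\varphi-\Gc q]$ sends the ball $\norm q_Y\leq\varepsilon$ into the ball $\norm q_Y\leq C\varepsilon^2$, with Lipschitz constant $C\varepsilon$. For small $\varepsilon$ it has a fixed point $q$, and $u=\varepsilon\varphi-\Gc q$ solves \eqref{pde}. As $\norm u_{2,\alpha}=O(\varepsilon)$, the equation is elliptic at $u$, so $u$ is smooth. For the same reason the induced metric is comparable with $g_\p$, hence complete.
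\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $-I\times_\rho\p^n$ be proper, with $(\log\rho)''\leq0$ and with $\p^n$ complete and of sectional curvature bounded from below. Fix $1\leq k\leq n$ and consider the statements:
\begin{itemize}
\item[(i)] $\log\rho$ is strictly concave, or the universal covering of $\p^n$ has the Liouville property;
\item[(ii)] every complete spacelike hypersurface with constant $H_k$ contained in a slab is a slice.
\end{itemize}
Then {\rm(i)} implies {\rm(ii)}. If the sectional curvature of $\p^n$ is bounded, the two are equivalent.
\end{theorem}
\begin{proof}
Harmonic functions lift to coverings, so the first assertion follows from Theorem \ref{uniq}. If (i) fails, then $\Hc$ is a nonzero constant on some interval. Apply Theorem \ref{exist} to the universal covering of $\p^n$ and project the graph to $-I\times_\rho\p^n$.
\end{proof}

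Complete manifolds with nonnegative Ricci curvature have the Liouville property by a theorem of Yau \cite{Ya}. This gives the following extension of the result of \cite{AA}.

\begin{corollary}
Statement {\rm(ii)} holds in every proper spacetime with $(\log\rho)''\leq0$ whose fiber has nonnegative Ricci curvature and sectional curvature bounded from below. In particular it holds in the steady state space $-\R\times_{e^t}\R^n$, for all $n$ and $k$.
\end{corollary}

Compact manifolds have the Liouville property too. Hence Theorem \ref{uniq} allows $\rho'$ to vanish in \cite[Theorem 5]{AIR}.

\begin{corollary}
In a proper spacetime with $(\log\rho)''\leq0$, every compact spacelike hypersurface with constant $H_k$ is a slice.
\end{corollary}

\begin{remark}
Properness cannot simply be dropped: the graph $t=\frac12\sin x_1$ in Minkowski space has $H_k=0$ for all $k\geq2$. In Theorem \ref{uniq} it served only to exclude $b=0$, and condition (b) of the Introduction does this as well. Indeed, under (b) we have $H_1\geq H_k^{1/k}>0$ after reversing time if necessary, and then $\Hc(h^*)>0$ by \eqref{seq}.
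\end{remark}

\section{Uniqueness under a bound on the Ricci curvature}\label{ricci}

We begin with $k=2$. The following weak maximum principle is proved by a volume growth argument of the kind used in \cite{PRS}. Divergences and balls refer here to the induced metric.

\begin{lemma}\label{wmp}
Let $\Sigma$ be complete, and let $\Pc$ be a positive definite symmetric tensor such that $\int_{\Bc_R}\Tr\Pc\leq Ce^{CR}$ for the balls about some point. Let $z$ be smooth and bounded from above, and let $\varepsilon,\delta_0>0$. Then the inequality $\dive(\Pc\nabla z)\geq\varepsilon\Tr\Pc$ cannot hold on all of $\{z>\sup z-\delta_0\}$.
\end{lemma}
\begin{proof}
Suppose it does. For $0<\delta<\delta_0$ let $\zeta=\max\{z-\sup z+\delta,0\}$. Let $\phi$ be a $1$-Lipschitz function equal to $1$ on $\Bc_R$ and to $0$ outside $\Bc_{R+1}$. Integration by parts gives
\begin{align*}
\varepsilon\int\phi^2\zeta\Tr\Pc&\leq-\int\phi^2\pair{\Pc\nabla\zeta,\nabla\zeta}-2\int\phi\zeta\pair{\Pc\nabla\zeta,\nabla\phi}\\
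&\leq\int\zeta^2\pair{\Pc\nabla\phi,\nabla\phi}.
\end{align*}
So $J(R)=\int_{\Bc_R}\zeta\Tr\Pc$, which is positive for large $R$, satisfies $J(R+1)\geq(\varepsilon/\delta)J(R)$. For small $\delta$ this contradicts the growth assumption.
\end{proof}

\begin{theorem}\label{ric2}
Assume that $\log\rho$ is strictly concave and that the Ricci curvature of $\p^n$ is bounded from below. Let $\Sigma$ be a complete spacelike hypersurface in a slab, with $H_2$ a positive constant. If $W$ is bounded, or if $H_1$ is bounded, then $\Sigma$ is a slice.
\end{theorem}
\begin{proof}
Write $H_2=c^2$ with $c>0$. Since $H_1^2\geq H_2$, we may assume that $H_1\geq c$. Let $\sigma=\int_{t_0}^h\rho\,dt$. Below, $\rho$ and $\Hc$ are evaluated at $h$. From $\overline\nabla(\rho\partial_t)=\rho'\Id$ one has (see \cite[Section 2]{AIR})
\[
|\nabla h|^2=W^2-1,\qquad\nabla^2\sigma=\rho(WB-\Hc\,\Id),\qquad\nabla(\rho W)=\rho B\nabla h.
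\]

Suppose first that $H_1$ is bounded. Then so is $|B|^2=n^2H_1^2-n(n-1)H_2$. Along an integral curve of $\nabla h/|\nabla h|^2$, the height grows at unit rate and $\rho W$ varies at a bounded rate. If $W$ were large enough at the initial point, it would stay above $2$, and by completeness the curve could be continued until it left the slab. So $W$ is bounded under either hypothesis.

It follows that the induced metric is comparable with $g$, and by Bishop's theorem $\mathrm{vol}\,\Bc_R\leq Ce^{CR}$. Integrating the identity
\begin{equation}\label{lapsigma}
\dive\nabla\sigma=n\rho(WH_1-\Hc)
\end{equation}
against a cut-off function, we also get $\int_{\Bc_R}H_1\leq Ce^{CR}$. By \eqref{lapsigma} and Lemma \ref{wmp} with $\Pc=\Id$, we have $\Hc(h^*)\geq c$. Suppose that $h_*<h^*$. Then $\Hc\geq c'>c$ on a set $\Omega=\{h<h_*+\delta_0\}$, for suitable constants $c'$ and $\delta_0>0$.

The Newton tensor $P_1=nH_1\Id-B$ is positive definite, because $|B|<nH_1$. Let $N^*$ be the projection of $N$ to the fiber, so that $g_\p(N^*,N^*)=|\nabla h|^2/\rho^2$. The Codazzi equation and the formula for the Ricci tensor of a warped product give
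\[
\pair{\dive P_1,\nabla h}=-\overline{\Ric}(\nabla h,N)=-W\big(\Ric_\p(N^*,N^*)-(n-1)\Hc'|\nabla h|^2\big),
\]
which is at most $C|\nabla h|^2$. On the other hand,
\[
\Tr(P_1\nabla^2\sigma)=n(n-1)\rho(Wc^2-\Hc H_1),\qquad Wc^2\leq cH_1+c^2|\nabla h|^2.
\]
Hence $\dive(P_1\nabla\sigma)\leq-2\varepsilon H_1+C_1|\nabla\sigma|^2$ on $\Omega$, for some $\varepsilon,C_1>0$. Let $\Pc=P_1+\theta\,\Id$. For small $\theta>0$, \eqref{lapsigma} yields
\[
\dive(\Pc\nabla\sigma)\leq-\varepsilon H_1+\frac{C_1}\theta\pair{\Pc\nabla\sigma,\nabla\sigma}\qquad\text{on }\Omega.
\]
Thus $z=e^{-C_1\sigma/\theta}$ satisfies $\dive(\Pc\nabla z)\geq\varepsilon'H_1$, with $\varepsilon'>0$, on its superlevel set $\Omega$. Since $\Tr\Pc\leq CH_1$, this contradicts Lemma \ref{wmp}.
\end{proof}

For $k\geq3$ the conclusion fails.

\begin{theorem}\label{ric3}
Let $n\geq5$ and $3\leq k\leq n$. There is a complete manifold $\p^n$, with Ricci curvature bounded from below, such that a slab of $-(0,+\infty)\times_t\p^n$ contains a complete spacelike graph which has $H_k=1$, bounded hyperbolic angle and elliptic points, and is not a slice.
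\end{theorem}

The graph has a narrow valley which descends to infinity. We prescribe the graph and solve the equation for the metric, by making the metric of a factor $\mathbb S^3$ run rapidly along small loops, in the spirit of Nash \cite{Na}. Most of the resulting curvature is absorbed by shrinking the sphere. This is a familiar device in constructions with lower Ricci bounds; see for instance \cite{HNW}.

\begin{proof}
Let $\mathcal M$ be the surface formed by the matrices $\mathrm{diag}(G',1)$, where $G'$ is a positive definite symmetric $2\times2$ matrix of determinant $1$. By means of a left-invariant orthonormal frame of the unit sphere $\mathbb S^3$, we view them as left-invariant metrics. They all have the same volume form, and the identity matrix $o$ is the round metric. If $\dot G$ is tangent to $\mathcal M$ at $G$, then $\frac12G^{-1}\dot G$ has eigenvalues $0$ and $\pm|\dot G|$. This defines a Riemannian norm $|\cdot|$ on $\mathcal M$.

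We take $\p^n=\R^2\times\mathbb S^3\times\R^{n-5}$ with the metric
\[
g=g_0+r^2G+g_{\R^{n-5}},\qquad g_0=e^{2\psi}dx^2+dy^2,\qquad r=\frac{r_0}{\cosh x},
\]
where $\psi:\R^2\to\R$, $G:\R^2\to\mathcal M$ and $r_0>0$ are to be chosen. The graph is $h=e^u$ with $u=u(x,y)$. Since $\rho(t)=t$, the operator \eqref{B} is $We^{-u}(\Id+QD^2uQ)$.

Put $X=Du$, $a=1+X(\log r)$ and $E=|X(G)|$. The Hessian of $u$ is block diagonal, and its block on $\mathbb S^3$ is $X(\log r)\Id+\frac12G^{-1}X(G)$. So the eigenvalues of $\Id+QD^2uQ$ are two numbers $\nu_1\geq\nu_2$ coming from $(\R^2,g_0)$, then $a$ and $a\pm E$, and $1$ with multiplicity $n-5$. With $\nu=(\nu_1,\nu_2,a,1,\dots,1)\in\R^{n-2}$, the equation $H_k=1$ reads
\begin{equation}\label{eqE}
E^2S_{k-2}(\nu)=S_k(\nu,a,a)-\binom nk\Big(\frac{e^u}W\Big)^k.
\end{equation}
It does not involve $r_0$, which will be chosen last.

\smallskip
\emph{Step 1: the functions $u$ and $\psi$ on the strip $|y|\leq3$.} Let $\Phi$ be a smooth even function with $\Phi(s)=|s|$ for $|s|\geq1$ and $\Phi''>0$ on $(-1,1)$. Note that $0\leq\Phi-s\Phi'\leq1$. Let $\zeta\geq0$ be a smooth even function, equal to $1/10$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$, with $|\zeta'|\leq1/4$. For small $\delta>0$ define
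\begin{gather*}
\ell(x)=\tfrac1{100}(1+x^2)^{-3},\qquad m(x,y)=\ell\,\Phi(y/\ell),\\
u=-\sqrt\delta+\delta\big(m-\zeta(y)\arctan x\big),\qquad\psi=\Phi(y)-m.
\end{gather*}
We have $m=|y|$ for $|y|\geq\ell$, and $|m_x|\leq|\ell'|\leq3\ell$ everywhere. It follows that
\begin{equation}\label{signs}
u_ym_y\geq\frac\delta2m_y^2,\qquad u_x\leq0,\qquad u_x\leq-\frac\delta{20(1+x^2)}\ \text{ for }|y|\leq\tfrac12.
\end{equation}
With $s=y/\ell$, the Euclidean Hessian of $m$ is
\[
\ell^{-1}\Phi''(s)\,(dy-s\ell'dx)^2+\ell''\,\big(\Phi(s)-s\Phi'(s)\big)\,dx^2.
\]
As $\psi$ and $d\psi$ are bounded, $|Du|=O(\delta)$, and the $g_0$-Hessian of $u$ is a nonnegative form of rank at most one plus $O(\delta)$. Therefore
\[
\nu_1\geq1-O(\delta),\qquad\nu_2=1+O(\delta),\qquad a=1+O(\delta).
\]
For small $\delta$, the right side of \eqref{eqE} is then at least a positive multiple of $\sqrt\delta$, and $S_{k-2}(\nu)\geq1/2$. Both quantities are affine in $\nu_1$, with bounded coefficients and with slopes bounded away from zero. For $S_{k-2}(\nu)$ this is where $k\geq3$ is used. Hence \eqref{eqE} is solved by a smooth function $E=E_0(x,y)$ which lies between two positive constants. For $1\leq|y|\leq3$ we have $\psi=0$ and $u=-\sqrt\delta+\delta|y|$, so there $E_0$ depends only on $|y|$ and is $O(\delta^{1/4})$.

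From now on $\delta$ is fixed and small, and the positive constants $c$, $C$ may depend on it. The symbol $\Pi$ stands for any bound of the form $C(1+x^2)^C$. On the strip, every derivative of $u$, $\psi$, $m$ and $E_0$ is bounded by some $\Pi$.

\smallskip
\emph{Step 2: a map $G$ with $|X(G)|=E_0$ on the strip $|y|\leq2$.} First we construct the loops. Fix a unit vector $e_1\in T_o\mathcal M$ and a smooth regular closed curve $\gamma_0:\R/\mathbb Z\to T_o\mathcal M$ of length $1$, with $\gamma_0(\tau)=\tau e_1$ near $\tau=0$. The length of $\exp_o(\lambda\gamma_0)$ is $L=\lambda\,l(\lambda)$, where $l$ is smooth up to $\lambda=0$ and $l(0)=1$. Use $L$ as a parameter in place of $\lambda$, and reparametrize each curve with constant speed. We obtain, for small $L_0$, a smooth map $\gamma:\R/\mathbb Z\times[0,L_0]\to T_o\mathcal M$ such that
\[
\tau\mapsto\exp_o(L\gamma(\tau,L))\ \text{ has speed }L,\qquad\gamma(\tau,L)=\tau e_1\ \text{ near }\tau=0.
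\]
We take $L_0$ so small that the metrics within distance $L_0$ of $o$ have Ricci curvature at least $1$.

Next, for a large constant $A$, put
\[
\vartheta=A(m\cosh x-5\sinh x),\qquad\mu=m_y^2+(1+x^2)^{-1}.
\]
For $|y|\leq3$ we have $\vartheta_y=Am_y\cosh x$ and $-9\leq\vartheta_x/(A\cosh x)\leq-1$. By \eqref{signs},
\begin{equation}\label{phase}
X(\vartheta)\geq cA\mu\cosh x,\qquad|d\vartheta|\leq CA\cosh x.
\end{equation}
Let $Z=X/X(\vartheta)$ and $\beta=E_0/X(\vartheta)$. Then $Z(\vartheta)=1$. The field $Z$, the function $\beta$ and each of their derivatives are bounded by $\Pi/(A\cosh x)$, and $|d\log\beta|\leq\Pi$. Fix $A$ so that $\beta\leq L_0$ and $Z$ has Euclidean length less than $1$. The flow $F_t$ of $Z$ is then defined on $\{|y|\leq2\}$ for $|t|\leq1$, and has bounded derivatives. As $Z(\log\beta)$ is bounded, $c\beta\leq\beta\circ F_t\leq C\beta$.

For each integer $j$ define, on the part of $\{|y|\leq2\}$ where $j\leq\vartheta\leq j+1$,
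\[
\sigma=\int_{j-\vartheta}^0\beta\circ F_t\,dt,\qquad L=\int_{j-\vartheta}^{j+1-\vartheta}\beta\circ F_t\,dt,\qquad G=\exp_o\big(L\gamma(\sigma/L,L)\big).
\]
Near $\{\vartheta=j\}$ the definitions on the two sides both reduce to
\[
G=\exp_o\Big(e_1\int_{j-\vartheta}^0\beta\circ F_t\,dt\Big),
\]
so $G$ is smooth. Since $Z(\sigma)=\beta$ and $Z(L)=0$, we have $|Z(G)|=\beta$. That is, $|X(G)|=E_0$, and \eqref{eqE} holds for $|y|\leq2$.

We now estimate $G$. We have $c\beta\leq L\leq\min\{C\beta,L_0\}$, and so $1/L\leq\Pi\cosh x$. Differentiating the integrals and using \eqref{phase},
\[
|d\sigma|+|dL|\leq C(1+\beta|d\vartheta|)\leq C/\mu,\qquad|\partial^2\sigma|+|\partial^2L|\leq\Pi\cosh x.
\]
On $0\leq\sigma\leq L$, the map $(\sigma,L)\mapsto L\gamma(\sigma/L,L)$ has bounded first derivatives and second derivatives $O(1/L)$. Consequently
\begin{equation}\label{estG}
\dist(G,o)\leq\min\Big\{L_0,\frac\Pi{\cosh x}\Big\},\qquad|\partial G|\leq\frac C\mu,\qquad|\partial^2G|\leq\Pi\cosh x.
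\end{equation}

\smallskip
\emph{Step 3: extension to $\R^2$.} Let $\chi$ be a smooth odd function with $\chi(y)=y$ for $|y|\leq3/2$, $0\leq\chi'\leq1$, and $\chi'=0$ for $|y|\geq2$. Replace $G$ by $G(x,\chi(y))$. Then \eqref{estG} holds on $\R^2$. For $|y|\geq1$ we take $u$ and $\psi$ to be even functions of $y$ alone, which we describe for $y\geq1$.

Fix a smooth function $0<\omega\leq1$ with $\omega(s)=1$ for $s\leq0$ and $\omega(s)=e^{-ns}$ for $s\geq1$. Extend $u$ by $u'=\delta\omega(y-y_0)$, where $y_0=\delta^{-1/2}-\int_0^\infty\omega>3$. This value of $y_0$ makes $u\to0$ as $y\to+\infty$. The eigenvalues of $\Id+QD^2uQ$ are now
\[
1+\psi'u',\qquad1+W^2u'',\qquad1\pm\chi'(y)E_0(\chi(y)),\qquad1,\dots,1.
\]
All but the first are positive, as $\delta$ is small, and $u'>0$. So $H_k=1$ is a linear equation for $\psi'$ with nonzero leading coefficient, and we use it to define $\psi'$. It gives $\psi'=0$ on $[1,3/2]$. With $\psi(1)=0$, the new $\psi$ thus agrees there with the one of Step 1.

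For large $y$ we have $u'=-nu$ and $u''=n^2u$. Hence $\psi'u'$ is a smooth function of $u$ near $u=0$, and the equation gives $n^2u+\psi'u'=nu+O(u^2)$. It follows that $\psi'\to n-1$ and $\psi''\to0$. In particular $\psi$ is bounded from below on $\R^2$ and $d\psi$ is bounded, so $g_0$ and $g$ are complete.

The function $u$ is bounded and nonconstant, and $|Du|\leq1/2$. Its graph is therefore complete, lies in a slab and has bounded angle. It has $H_k=1$, and all the $\lambda_i$ tend to $1$ as $|y|\to\infty$, so there are elliptic points.

\smallskip
\emph{Step 4: the Ricci curvature.} The flat factor can be ignored. For $\xi$ tangent to $\R^2$ put $T_\xi=\xi(\log r)\Id+\frac12G^{-1}\xi(G)$, an endomorphism of $T\mathbb S^3$ whose trace is constant on each sphere. Let $V$ be tangent to $\mathbb S^3$, let $\xi_1,\xi_2$ be $g_0$-orthonormal, and let $K_0$ be the Gaussian curvature of $g_0$. The formulas for a Riemannian submersion with integrable horizontal distribution \cite[9.36]{Be} read
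\begin{align*}
\Ric(\xi,\xi)&=K_0|\xi|^2-3D^2(\log r)(\xi,\xi)-3\,\xi(\log r)^2-2|\xi(G)|^2,\\
\Ric(\xi,V)&=(\dive_GT_\xi)(V),\\
\Ric(V,V)&=\Ric_G(V,V)-\sum_ig\big((D_{\xi_i}T)_{\xi_i}V+(\Tr T_{\xi_i})T_{\xi_i}V,\,V\big).
\end{align*}
In the following estimates, norms refer to $g$ and the constants do not depend on $r_0$.

The gradient and the $g_0$-Hessian of $\log r$ are bounded, and
\[
K_0=-\psi_{yy}-\psi_y^2\geq\ell^{-1}\Phi''(y/\ell)-C.
\]
Where $|y|\geq\ell/2$ we have $\mu\geq\Phi'(1/2)^2$, so $dG$ is bounded by \eqref{estG}. Where $|y|\leq\ell/2$ we have $K_0\geq c(1+x^2)^3-C$, while $|dG|^2\leq C(1+x^2)^2$. In both regions $\Ric(\xi,\xi)\geq-C|\xi|^2$.

For the round metric, a left-invariant symmetric endomorphism $T$ has divergence $\frac12\sum_i[v_i,Tv_i]=0$, where $v_i$ is a left-invariant orthonormal frame. Hence, by \eqref{estG},
\[
|\Ric(\xi,V)|\leq\frac Cr\dist(G,o)\,|dG|\,|\xi||V|\leq\frac Cr|\xi||V|.
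\]
Finally, \eqref{estG} and the choice of $L_0$ give
\[
\Ric(V,V)\geq(r^{-2}-\Pi\cosh x)|V|^2\geq\tfrac12r^{-2}|V|^2
\]
if $r_0$ is small, since $r^{-2}=r_0^{-2}\cosh^2x$. Adding the three estimates,
\[
\Ric(\xi+V,\xi+V)\geq-C|\xi|^2-\frac{2C}r|\xi||V|+\frac{|V|^2}{2r^2}\geq-C'|\xi|^2.
\]
So the Ricci curvature of $\p^n$ is bounded from below.
\end{proof}

\begin{remark}
By Remark \ref{remomori}, Omori's maximum principle for the Hessian fails on these manifolds, although they are complete and have Ricci curvature bounded from below.
\end{remark}

\section{Further results without the slab hypothesis}\label{further}

The slab cannot be omitted from Theorem \ref{thmstrict}. The spacetime $-(0,+\infty)\times_t\mathbb H^n$ is the interior of the future light cone of Minkowski space. Translating a slice by a future timelike vector gives a complete umbilical hypersurface in it which is not a slice. In a recollapsing spacetime the situation is different.

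\begin{theorem}\label{noslab}
Let $I=(t_-,t_+)$. Assume that $\rho$ tends to $0$ at both ends, that
\[
\liminf_{t\to t_-}\rho'(t)>0>\limsup_{t\to t_+}\rho'(t),
\]
and that the sectional curvature of $\p^n$ is bounded from below. Then every complete spacelike hypersurface on which some $H_k$, $1\leq k\leq n$, is bounded lies in a slab.
\end{theorem}
\begin{proof}
Since $\rho$ is bounded, $(\Sigma,g)$ is complete. By time reversal it is enough to keep $h$ away from $t_-$. Choose $a>0$ and $t_0$ such that $\rho'\geq a$ and $(a/(2\rho))^k>\sup H_k$ on $(t_-,t_0]$. We claim that $h>t_0$, that is, $u>0$.

By \eqref{B} there is $\eta>0$ such that no point of $\{u\leq0\}$ satisfies both $|Du|\leq\eta$ and $D^2u\geq-\eta$. Indeed, for small $\eta$ these inequalities would give $\lambda_1\geq a/(2\rho(h))$.

Suppose that $u(x_0)\leq0$. Let $-\kappa\leq0$ be a lower curvature bound, put $T=(1+\kappa)/\eta$, and minimize $u+\dist(x_0,\cdot)^2/(2T)$ on the closed unit $g$-ball about $x_0$. At a minimum point $x_1$ we have $u\leq0$. The derivation of \eqref{contact} uses only local minimality, so $x_1$ cannot be interior. Hence $\dist(x_0,x_1)=1$ and $u(x_1)\leq u(x_0)-1/(2T)$.

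Iterating, we get points $x_j$ with $\dist(x_j,x_{j+1})=1$ and $u(x_j)\leq-j/(2T)$. On a minimizing segment from $x_j$ to $x_{j+1}$ we have $u\leq1-j/(2T)$. Moreover $\rho(h)\leq\rho(t_0)e^{au}$ on $\{u\leq0\}$, because $d\log\rho/du=\rho'$. So the lengths of these segments in the induced metric have a finite sum. As $\Sigma$ is complete, the points $x_j$ converge. This contradicts $u(x_j)\to-\infty$.
\end{proof}

\begin{corollary}
Let $-I\times_\rho\p^n$ be proper, with $\rho''\leq0$ and $\rho\to0$ at both ends of $I$, and let the sectional curvature of $\p^n$ be bounded from below. Then every complete spacelike hypersurface with constant $H_k$, $1\leq k\leq n$, is a slice.
\end{corollary}
\begin{proof}
Concavity gives the condition on $\rho'$ in Theorem \ref{noslab}. Also $\Hc'=\rho''/\rho-\Hc^2\leq-\Hc^2$, so $\Hc$ is strictly decreasing by properness. Now apply Theorem \ref{thmstrict}.
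\end{proof}

\end{document}
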